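# A sharp Larson-Sweedler theorem for weak multiplier Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Larson-Sweedler theorem of Kahng and Van Daele [K-VD] produces an antipode from a regular and full coproduct, a faithful set of left integrals and a faithful set of right integrals. We show that it suffices for one of the two sets to be faithful on one side, while the other only has to detect the base algebra. Fullness and the remaining faithfulness properties then follow. For a bialgebra this means that a non-zero left integral and a non-zero right integral, one of them faithful on one side, force a bijective antipode.

The second integral cannot be dropped: we construct a bialgebra with a faithful left integral and no antipode.

We also prove that a weak multiplier Hopf algebra with enough left integrals is automatically regular. In particular, every multiplier Hopf algebra with a non-zero integral has a bijective antipode. Along the way we show that every separability idempotent is regular.

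## 0. Introduction

This paper is about the hypotheses of the *Larson-Sweedler theorem*. We begin with the existing versions.

i) A finite-dimensional bialgebra with a faithful left integral is a Hopf algebra [L-S]. The analogous result for finite-dimensional weak bialgebras is in [Ve]. In both cases *one* integral is enough.

ii) In infinite dimensions there are the theorems of [VD-W1] for multiplier Hopf algebras and of [K-VD] for weak multiplier Hopf algebras. The coproduct is regular and full, and there are *four* faithfulness conditions: the left and the right integrals must each be faithful on both sides.

iii) The closest later work is [VD4]. It shows that fullness is superfluous for multiplier Hopf algebras, separates left from right faithfulness, and keeps track of which canonical maps must be regular (see also [VD5]). The weak case is studied there in the same spirit. Faithfulness conditions are still imposed on both the left and the right integrals.

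Two questions remain. Does the classical statement, with left integrals only, hold in infinite dimensions? And do integrals force regularity, as suggested in Section 3 of [K-VD]?

The first question has a *negative* answer, already for ordinary bialgebras, and we determine what has to be added. One of the four faithfulness conditions suffices, together with a non-vanishing condition on the opposite integrals. For bialgebras and multiplier bialgebras, the latter only asks for a non-zero integral.

The second question has a *positive* answer for weak multiplier Hopf algebras. This extends Radford's theorem [R] that a Hopf algebra with a non-zero integral has a bijective antipode. We do not settle the case where neither regularity nor an antipode is given; see Section 5.

*Content of the paper*

*Section* 1 fixes the setting. In *Section* 2 we prove the improved Larson-Sweedler theorem (Theorem 2.9). In *Section* 3 we prove automatic regularity (Theorem 3.4). *Section* 4 contains the counterexample (Theorem 4.2) and shows that the other hypotheses of Theorem 2.9 i) are needed as well. *Section* 5 collects what remains open. In *Appendix* A we show that separability idempotents are always regular, which was left open in [VD3].

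*Conventions and notations*

Algebras are over $\mathbb C$, non-degenerate and idempotent. We write $M(A)$ for the multiplier algebra, $\iota$ for identity maps and $\zeta$ for the flip. We use the leg-numbering and Sweedler notations, omitting summation signs in the latter, and put $\Delta^{(2)}=(\Delta\otimes\iota)\Delta$. A product of two subspaces denotes the span of the products.

*Various references*

For multiplier Hopf algebras and their integrals see [VD1] and [VD2]. For weak multiplier Hopf algebras see [VD-W2] and [VD-W3], and for weak multiplier bialgebras [B-G-L]. One-sided antipodes go back to [G-N-T]. A different notion of integral on a bialgebra is developed in [A-M-S].

## 1. Coproducts and integrals

A *coproduct* on $A$ is a coassociative homomorphism $\Delta:A\to M(A\otimes A)$ such that
$$T_1(a\otimes b)=\Delta(a)(1\otimes b)\qquad\text{and}\qquad T_2(c\otimes a)=(c\otimes 1)\Delta(a)$$
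lie in $A\otimes A$. It is *regular* if $(1\otimes b)\Delta(a)$ and $\Delta(a)(c\otimes 1)$ also lie in $A\otimes A$.

The *legs* $V$ and $W$ of $\Delta$ are the smallest subspaces with $T_1(A\otimes A)\subseteq V\otimes A$ and $T_2(A\otimes A)\subseteq A\otimes W$. For a regular coproduct, multiplying on the other side gives the same legs. The coproduct is *full* if $V=W=A$.

We keep the assumptions that [K-VD] makes on the canonical idempotent.

**1.1 Assumption** There is an idempotent $E\in M(A\otimes A)$ with
$$\Delta(A)(A\otimes A)=E(A\otimes A),\qquad (A\otimes A)\Delta(A)=(A\otimes A)E,$$
$$(\Delta\otimes\iota)E=E_{12}E_{23}=E_{23}E_{12}.$$
There are subalgebras $B,C$ of $M(A)$ with $AB=BA=AC=CA=A$ such that $E$ is a separability idempotent in $M(B\otimes C)$. □

By Theorem A.2, $E$ is regular and $B,C$ are direct sums of matrix algebras. So we have the following properties (see Appendix B of [K-VD]), where $x,x'\in B$ and $y,y'\in C$. There are anti-isomorphisms $S_B:B\to C$ and $S_C:C\to B$ with
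$$E(x\otimes 1)=E(1\otimes S_B(x)),\qquad (1\otimes y)E=(S_C(y)\otimes 1)E,\qquad (S_B\otimes S_C)E=\zeta E.\tag{1.1}$$
There are faithful functionals $\nu_B$ on $B$ and $\nu_C$ on $C$ with $(\nu_B\otimes\iota)E=1$, $(\iota\otimes\nu_C)E=1$ and $\nu_C\circ S_B=\nu_B$. We write $E=E_{(1)}\otimes E_{(2)}$. This becomes a finite sum as soon as one leg is multiplied by an element of $A$.

Proposition 2.4 of [K-VD], whose proof uses neither fullness nor regularity of $\Delta$, gives
$$\Delta(xax')=(1\otimes x)\Delta(a)(1\otimes x'),\qquad \Delta(yay')=(y\otimes 1)\Delta(a)(y'\otimes 1).\tag{1.2}$$

**1.2 Definition** A linear functional $\varphi$ on $A$ is a *left integral* if, for all $a$,
$$\bar\varphi(a):=(\iota\otimes\varphi)\Delta(a)\in C\qquad\text{and}\qquad\nu_C(\bar\varphi(a))=\varphi(a).$$
A functional $\psi$ is a *right integral* if $\bar\psi(a):=(\psi\otimes\iota)\Delta(a)\in B$ and $\nu_B(\bar\psi(a))=\psi(a)$ for all $a$. We allow the zero functional, and denote the spaces of left and right integrals by $\mathcal I$ and $\mathcal J$. □

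If $\Delta$ is not regular, $\bar\varphi(a)$ is first defined as a right multiplier and $\bar\psi(a)$ as a left multiplier. By (1.2), $\bar\varphi$ is a $C$-bimodule map and $\bar\psi$ is a $B$-bimodule map. By (1.1), every $y\in C$ equals both $S_B(E_{(1)})\nu_C(E_{(2)}y)$ and $\nu_C(yS_B(E_{(1)}))E_{(2)}$. Therefore
$$\bar\varphi(a)=S_B(E_{(1)})\,\varphi(E_{(2)}a)=\varphi(aS_B(E_{(1)}))\,E_{(2)}.\tag{1.3}$$

**1.3 Remark** For $E=1$ we have $B=C=\mathbb C1$, and this is the usual notion of integral.

In [K-VD] it is only required that $\bar\varphi(a)\in M(C)$. For a full coproduct that is equivalent to Definition 1.2. Indeed, $A=CA$ gives $\bar\varphi(a)\in C$, and coassociativity gives $(\iota\otimes\bar\varphi)\Delta(a)=(\bar\varphi(a)\otimes 1)E$. Applying $\iota\otimes\nu_C$ shows that $\nu_C\circ\bar\varphi=\varphi$ on $W$.

Without fullness the normalization is needed (compare Remark 2.3 of [VD4]). Take $A=\mathbb C^2$ and $\Delta(a)=\chi(a)1\otimes 1$ for a character $\chi$. Then every functional satisfies the weaker condition. □

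**1.4 Definition** Let $\mathcal F$ be a set of functionals on $A$ and $D$ a subalgebra of $M(A)$. We call $\mathcal F$ *left faithful on $D$* if $d=0$ is the only element of $D$ with $f(dA)=0$ for all $f\in\mathcal F$. We define *right faithful on $D$* in the same way with $f(Ad)=0$. For $D=A$ we omit the reference to $D$, and *faithful* means left and right faithful. □

A left faithful set is left faithful on all of $M(A)$, and similarly on the right. Faithfulness on $B$ or $C$ is much weaker. For $E=1$ it only says that $\mathcal F$ contains a non-zero functional.

**1.5 Theorem** ([K-VD], Theorem 2.14) Suppose that Assumption 1.1 holds, that $\Delta$ is regular and full, and that $\mathcal I$ and $\mathcal J$ are both faithful. Then $(A,\Delta)$ is a regular weak multiplier Hopf algebra. □

## 2. The Larson-Sweedler theorem

In this section $\Delta$ is a *regular* coproduct satisfying Assumption 1.1. We assume neither fullness nor a counit. The letters $\varphi$ and $\psi$, with or without indices, denote left and right integrals respectively.

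**2.1 Notations** For $a,b\in A$ we define elements of $A$ by
$$P_\varphi(a,b)=(\iota\otimes\varphi)(\Delta(a)(1\otimes b)),\qquad P'_\varphi(a,b)=(\iota\otimes\varphi)((1\otimes a)\Delta(b)),$$
$$Q_\psi(a,b)=(\psi\otimes\iota)((a\otimes 1)\Delta(b)),\qquad Q'_\psi(a,b)=(\psi\otimes\iota)(\Delta(a)(b\otimes 1)).$$
Their spans, over all $a,b$ and all integrals, are denoted by $\mathcal P,\mathcal P'\subseteq V$ and $\mathcal Q,\mathcal Q'\subseteq W$. □

We will use two *symmetries* of the setting.

- Passing to $A^{\rm op}$ interchanges $P(a,b)$ with $P'(b,a)$, $Q(a,b)$ with $Q'(b,a)$, and left with right faithfulness.
- Passing to $\Delta^{\rm cop}$ interchanges $B$ with $C$, $\mathcal I$ with $\mathcal J$, $V$ with $W$, $P$ with $Q'$, and $P'$ with $Q$.

**2.2 Lemma** For all $a,b\in A$,
$$(\iota\otimes\bar\varphi)((1\otimes a)\Delta(b))=(P'_\varphi(a,b)\otimes 1)E,\tag{2.1}$$
$$(\bar\psi\otimes\iota)((a\otimes 1)\Delta(b))=(1\otimes Q_\psi(a,b))E,\tag{2.2}$$
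$$(\bar\psi\otimes\iota)(\Delta(a)(b\otimes 1))=E(1\otimes Q'_\psi(a,b)).\tag{2.3}$$

**Proof**: Both sides of (2.1) lie in $A\otimes C$. Apply $\iota\otimes\nu_C(\,\cdot\,y)$ with $y\in C$. Since $E(1\otimes y)=E(S_B^{-1}(y)\otimes 1)$ and $\Delta(b)=\Delta(b)E$, both sides give $P'_\varphi(a,b)S_B^{-1}(y)$. As $\nu_C$ is faithful, (2.1) follows. The symmetries give the other two formulas. □

If an antipode exists, it sends $P_\varphi(a,b)$ to $P'_\varphi(a,b)$ ([K-VD], Proposition 2.15). The next two identities are our substitute for the antipode and its inverse. They require no faithfulness.

**2.3 Proposition** For all $a,b,c\in A$,
$$P_\varphi(a,Q'_\psi(b,c))=Q_\psi(P'_\varphi(a,b),c),\tag{2.4}$$
$$P'_\varphi(Q_\psi(a,b),c)=Q'_\psi(a,P_\varphi(b,c)).\tag{2.5}$$

**Proof**: Take $d\in A$. By regularity,
$$Y=(1\otimes d\otimes 1)\Delta_{23}(a)\Delta^{(2)}(b)\Delta_{12}(c)$$
lies in $A\otimes A\otimes A$. We compute $(\psi\otimes\iota\otimes\varphi)Y$ in two ways.

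First, $\Delta_{23}(a)\Delta^{(2)}(b)=(\iota\otimes\Delta)((1\otimes a)\Delta(b))$. So by (2.1),
$$(\iota\otimes\iota\otimes\varphi)Y=(P'_\varphi(a,b)\otimes d)E\Delta(c).$$
Applying $\psi\otimes\iota$ gives $d\,Q_\psi(P'_\varphi(a,b),c)$.

Second, $\Delta^{(2)}(b)\Delta_{12}(c)=(\Delta\otimes\iota)(\Delta(b)(c\otimes 1))$. So by (2.3),
$$(\psi\otimes\iota\otimes\iota)Y=(d\otimes 1)\Delta(a)E(1\otimes Q'_\psi(b,c)).$$
Applying $\iota\otimes\varphi$ gives $d\,P_\varphi(a,Q'_\psi(b,c))$.

Cancelling $d$ proves (2.4). Formula (2.5) is (2.4) for $A^{\rm op}$. □

We now impose our condition on the integrals. It is unchanged by passing to $\Delta^{\rm cop}$.

**2.4 Assumption** The set $\mathcal I$ is left faithful on $B$, the set $\mathcal J$ is left faithful on $C$, and the union $\mathcal I\cup\mathcal J$ is left faithful. □

**2.5 Proposition** The sets $\mathcal I$ and $\mathcal J$ are both left faithful. Moreover $\mathcal P=V$ and $\mathcal Q'=W$.

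**Proof**: Suppose that $\psi(aA)=0$ for all $\psi$. Fix $b$ and $\varphi$, and put $y=\bar\varphi(ab)\in C$. We have $Q_\psi(ab,p)=0$ for all $p$. By (2.5), $Q'_\psi(ab,P_{\varphi_1}(p,q))=0$ for all $p,q,\varphi_1$. Applying $\varphi$ and using (1.2), we get
$$0=\psi(yP_{\varphi_1}(p,q))=\psi(P_{\varphi_1}(yp,q))=\varphi_1(\bar\psi(yp)q).$$
As $\mathcal I$ is left faithful on $B$, we have $\bar\psi(yp)=0$, and so $\psi(yp)=0$. As $\mathcal J$ is left faithful on $C$, we get $y=0$, and so $\varphi(ab)=0$.

Thus all left and right integrals vanish on $aA$, whence $a=0$. So $\mathcal J$ is left faithful, and by symmetry so is $\mathcal I$.

Now let $\omega$ be a functional that vanishes on $\mathcal P$, and put $z=(\omega\otimes\iota)(\Delta(a)(1\otimes b))$. Then $\varphi(zc)=\omega(P_\varphi(a,bc))=0$ for all $c$ and $\varphi$, so $z=0$. Hence $\omega$ vanishes on $V$, and $\mathcal P=V$. Symmetry gives $\mathcal Q'=W$. □

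The following lemma does not use Assumption 2.4, so both symmetries may be applied to it.

**2.6 Lemma** Let $b\in A$.

i) If $\mathcal P=V$, there is $v\in V$ with $\psi(\,\cdot\,b)=\psi(\,\cdot\,v)$ for all $\psi$.

ii) If $\mathcal Q'=W$, there is $w\in W$ with $\varphi(\,\cdot\,b)=\varphi(\,\cdot\,w)$ for all $\varphi$.

iii) If $\mathcal Q=W$, there is $w\in W$ with $\varphi(b\,\cdot\,)=\varphi(w\,\cdot\,)$ for all $\varphi$.

**Proof**: By the symmetries it suffices to prove i). Given $d\in A$, write $\Delta(b)(1\otimes d)=\sum_iP_{\varphi_i}(p_i,q_i)\otimes d_i$, and set
$$Z_d=\sum_i(\iota\otimes\iota\otimes\varphi_i)\big(\Delta_{13}(p_i)\Delta_{23}(q_i)(1\otimes d_i\otimes 1)\big)\in V\otimes A.$$
By (2.5), for all $a$ and $\psi$,
$$\bar\psi(ab)d=\sum_iQ'_\psi(a,P_{\varphi_i}(p_i,q_i))d_i=\sum_iP'_{\varphi_i}(Q_\psi(a,p_i),q_i)d_i=(\psi(a\,\cdot\,)\otimes\iota)Z_d.$$

Choose $x\in B$ with $bx=b$. Then all elements $\bar\psi(ab)$ lie in the finite-dimensional space $Bx$. The functionals $\omega(\,\cdot\,d)$, with $\omega$ a functional on $A$ and $d\in A$, separate the points of $M(A)$. So on $Bx$ we can write $\nu_B$ as a finite sum $\sum_j\omega_j(\,\cdot\,c_j)$. With $v=\sum_j(\iota\otimes\omega_j)Z_{c_j}$ we obtain $\psi(ab)=\nu_B(\bar\psi(ab))=\psi(av)$. □

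**2.7 Proposition** We have $\mathcal P=\mathcal P'=\mathcal Q=\mathcal Q'=A$. In particular, $\Delta$ is full.

**Proof**: By Proposition 2.5 and Lemma 2.6 ii), $V$ is spanned by the elements $P_\varphi(a,w)$ with $w\in W=\mathcal Q'$. By (2.4) these lie in $\mathcal Q$. So $V\subseteq\mathcal Q\subseteq W$, and by symmetry $W\subseteq\mathcal P'\subseteq V$. Thus the four spans all equal $V=W$.

Now Lemma 2.6 iii) applies. For each $b$ there is $w\in W$ with $\varphi((b-w)A)=0$ for all $\varphi$. As $\mathcal I$ is left faithful, $b=w$. Hence $W=A$. □

It remains to pass from left to right faithfulness.

**2.8 Proposition** The sets $\mathcal I$ and $\mathcal J$ are both right faithful.

**Proof**: We begin with two observations.

First, for $c\in A$ and any functional $\omega$, the functional $\psi'(a)=(\omega\otimes\psi)((c\otimes 1)\Delta(a))$ is again a right integral. Indeed, coassociativity gives $\overline{\psi'}(a)=(\omega\otimes\bar\psi)((c\otimes 1)\Delta(a))$.

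Second, if $(1\otimes d)\Delta(p)=\sum_ip_i\otimes d_i$, then (2.2) and coassociativity give
$$(d\otimes Q_\psi(p,q))E=\sum_i(d_i\otimes 1)\Delta(Q_\psi(p_i,q)),$$
as in Proposition 2.9 of [K-VD]. Because $\mathcal Q=A$, it follows that
$$(A\otimes A)E=(A\otimes 1)\Delta(A).\tag{2.6}$$

Now suppose that $\psi(An)=0$ for all $\psi$. For $d,k\in A$, (2.6) allows us to write $(d\otimes k)\Delta(n)=\sum_j(c_j\otimes 1)\Delta(k_jn)$. By the first observation, this element is annihilated by every $\omega\otimes\psi$. Cancelling $d$, we find $(\iota\otimes\psi)((1\otimes k)\Delta(n))=0$. Multiply on the right by $z\in A$ and apply a right integral $\psi_1$. This gives
$$\psi(k\,Q'_{\psi_1}(n,z))=0.$$
Take $z=P_\varphi(p,q)$ and put $m=Q_{\psi_1}(n,p)$. By (2.5),
$$0=\psi(k\,P'_\varphi(m,q))=(\psi\otimes\varphi)((k\otimes m)\Delta(q))=\varphi(m\,Q_\psi(k,q)).$$
Since $\mathcal Q=A$ and $\mathcal I$ is left faithful, $m=0$. This holds for all $p$, so $\psi_1(n\,\cdot\,)$ vanishes on $V=A$. Since $\mathcal J$ is left faithful, $n=0$.

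So $\mathcal J$ is right faithful, and by symmetry so is $\mathcal I$. □

We arrive at the main result.

**2.9 Theorem** Let $\Delta$ be a regular coproduct on $A$ satisfying Assumption 1.1. The following are equivalent.

i) $\mathcal I$ is left faithful on $B$, $\mathcal J$ is left faithful on $C$, and $\mathcal I\cup\mathcal J$ is left faithful.

ii) The same three conditions hold with 'right faithful' in place of 'left faithful'.

iii) $(A,\Delta)$ is a regular weak multiplier Hopf algebra, and $\mathcal I$ and $\mathcal J$ are both faithful.

In particular, iii) holds if $\mathcal I$ is left faithful and $\mathcal J$ is left faithful on $C$.

**Proof**: Assume i). Propositions 2.5, 2.7 and 2.8 provide the hypotheses of Theorem 1.5, and so iii) holds. Passing to $A^{\rm op}$ shows that ii) implies iii). The converse implications are immediate. □

**2.10 Corollary** Let $\Delta$ be a regular coproduct on $A$. Suppose that there are non-zero functionals $\varphi$ and $\psi$ with $(\iota\otimes\varphi)\Delta(a)=\varphi(a)1$ and $(\psi\otimes\iota)\Delta(a)=\psi(a)1$ for all $a$. If one of them is left faithful or right faithful, then $(A,\Delta)$ is a regular multiplier Hopf algebra.

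**Proof**: Take $E=1$ and $B=C=\mathbb C1$. The only part of Assumption 1.1 that is not given is non-degeneracy of $\Delta$. It is not used in 2.2–2.8, and it follows from (2.6) for $A$ and for $A^{\rm op}$. So Theorem 2.9 applies. □

## 3. Integrals force regularity

Now let $(A,\Delta)$ be a weak multiplier Hopf algebra that is *not assumed to be regular*. We need the following facts from [VD-W2] and [VD-W3].

a) The coproduct is full, there is a counit $\varepsilon$, and $A$ has local units.

b) The antipode is an anti-homomorphism $S:A\to M(A)$ with $S(A)A=AS(A)=A$, and so it extends to $M(A)$. The source map $\varepsilon_s(a)=S(a_{(1)})a_{(2)}$ satisfies $a_{(1)}\varepsilon_s(a_{(2)})=a$. Assumption 1.1 holds, with $B=\varepsilon_s(A)$.

c) The formula $R(c\otimes a)=cS(a_{(1)})\otimes a_{(2)}$ defines a map from $A\otimes A$ to itself, with $T_2R(Z)=ZE$ and $RT_2R=R$. The map $G=RT_2$ is characterized by
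$$(\iota\otimes G)\big((p\otimes q\otimes 1)\Delta_{13}(a)\big)=(p\otimes q\otimes 1)E_{12}\Delta_{13}(a).\tag{3.1}$$

d) The weak multiplier Hopf algebra is regular if and only if $S$ is a bijection of $A$.

From c) we get $GR=R$ and $R(ZE)=R(Z)$, as well as $(\iota\otimes\varepsilon)R(c\otimes a)=cS(a)$ and
$$R(k\otimes a)(S(c)\otimes 1)=(kS(\,\cdot\,)\otimes\iota)\big((c\otimes 1)\Delta(a)\big).\tag{3.2}$$
For $F=(S_B\otimes\iota)E$, (1.1) gives $E_{12}E_{13}=F_{23}E_{13}$. Hence $G(c\otimes a)=(c\otimes 1)F(1\otimes a)$, by (3.1) and fullness. So (1.3) becomes
$$(\iota\otimes\varphi)G(c\otimes a)=c\,\bar\varphi(a),\qquad(\varphi\otimes\iota)G(c\otimes a)=\bar\varphi(c)\,a.\tag{3.3}$$

The elements $P_\varphi(a,b)$ and their span $\mathcal P$ still make sense. The next two formulas are standard in the regular case. We prove them without regularity.

**3.1 Proposition** For $\varphi\in\mathcal I$ and $a,c,k\in A$,
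$$(\iota\otimes\varphi)\big((c\otimes k)\Delta(a)\big)=c\,S(P_\varphi(k,a)),\tag{3.4}$$
$$c\,(\varphi\otimes\iota)R(k\otimes a)=(\iota\otimes\varphi)\big((c\otimes 1)\Delta(k)(1\otimes S(a))\big).\tag{3.5}$$

**Proof**: i) Write $R(c\otimes k)=\sum c_i\otimes k_i$. Then $(c\otimes k)\Delta(a)=\sum(c_i\otimes 1)\Delta(k_ia)$. By (3.3) and $GR=R$, the left side of (3.4) equals
$$\sum c_i\bar\varphi(k_ia)=(\iota\otimes\varphi)\big(GR(c\otimes k)(1\otimes a)\big)=\sum c_i\varphi(k_ia)=c\,S(P_\varphi(k,a)).$$

ii) Write $R(k\otimes a)=\sum k_i\otimes a_i$ and put
$$Z=\sum(c\otimes 1\otimes 1)\Delta_{12}(k_i)\Delta_{13}(a_i)\in A\otimes A\otimes A.$$
By coassociativity and (1.2),
$$(\iota\otimes T_2)Z=(T_2\otimes\iota)\big(c\otimes(k\otimes a)E\big)=\big((c\otimes 1)\Delta(k)\otimes a\big)E_{23}.$$
Apply $\iota\otimes R$. Since $(\iota\otimes G)Z=Z$ by (3.1), we find
$$Z=(\iota\otimes R)\big((c\otimes 1)\Delta(k)\otimes a\big).$$
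Now apply $\iota\otimes\varphi\otimes\varepsilon$. On the right we get the right side of (3.5). On the left we get $\sum c\,\bar\varphi(k_i)a_i$, which is the left side of (3.5) by (3.3) and $GR=R$. □

From now on we assume that $\mathcal I$ is *right faithful on $B$*.

**3.2 Proposition** The set $\mathcal I$ is right faithful, and $S$ is injective on $M(A)$.

**Proof**: Consider the left ideal $N=\{n\in A\mid\varphi(An)=0\text{ for all }\varphi\in\mathcal I\}$. For $n\in N$ we have $P_\varphi(k,n)=0$ for all $k$ and $\varphi$. So (3.4) gives $(c\otimes 1)\Delta(n)\in A\otimes N$ for all $c$. By (3.2) and $S(A)A=A$, also $R(k\otimes n)\in A\otimes N$. Multiplying the two factors gives $k\varepsilon_s(n)\in N$ for all $k$.

As $\varepsilon_s(n)\in B$, our assumption yields $\varepsilon_s(n)=0$. This holds for every $n\in N$, so $cn=cn_{(1)}\varepsilon_s(n_{(2)})=0$. Hence $N=0$.

Next suppose that $a\in A$ and $S(a)=0$. By (3.5), $(\varphi\otimes\iota)R(k\otimes a)=0$ for all $k$ and $\varphi$. Since $R(k'k\otimes a)=(k'\otimes 1)R(k\otimes a)$, right faithfulness gives $R(k\otimes a)=0$. Thus $(k\otimes a)E=0$ for all $k$, and so $a=0$. Finally, if $\mu\in M(A)$ and $S(\mu)=0$, then $S(a\mu)=0$ for all $a$, and so $\mu=0$. □

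The key step is to show that a factor on the left of a left integral also covers it on the right.

**3.3 Proposition** For $\varphi\in\mathcal I$ and $m\in A$ there is $e\in A$ such that $\varphi(mae)=\varphi(ma)$ for all $a\in A$.

**Proof**: Fix $\varphi$. Because $A$ has local units, the elements $m$ with this property form a subspace. For $\varphi_1\in\mathcal I$ and $k,l\in A$ we compute
$$\theta(a)=(\varphi_1\otimes\varphi(l\,\cdot\,))R(k\otimes a)$$
in two ways.

i) By (3.5), $\theta(a)=\varphi_1(k'S(a))$, where $k'=(\varphi\otimes\iota)((l\otimes 1)\Delta(k))$. Write $k'=\sum k_jS(h_j)$ and choose $e$ with $eh_j=h_j$ for all $j$. Then $k'S(ae)=k'S(a)$, so $\theta(ae)=\theta(a)$ for all $a$.

ii) Put $u=(\iota\otimes\varphi(l\,\cdot\,))R(k\otimes a)$ and $p=P_\varphi(l,a)$. By (3.2) and (3.4), for every $c$,
$$uS(c)=kS\big((\iota\otimes\varphi)((c\otimes l)\Delta(a))\big)=kS(cS(p))=kS^2(p)S(c).$$
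Hence $u=kS^2(p)$. Now take $k=k_0S^2(h)$ with $k_0,h\in A$. Then $\theta(a)=\varphi_1(k_0S^2(hp))=\varphi(ma)$, where
$$m=\big(\varphi_1(k_0S^2(\,\cdot\,))\otimes\iota\big)\big((h\otimes 1)\Delta(l)\big).$$

So these elements $m$ have the required property, and it remains to show that they span $A$. Let $\omega$ vanish on all of them, and put $z=(\iota\otimes\omega)((h\otimes 1)\Delta(l))$. Then $\varphi_1(AS^2(z))=0$ for all $\varphi_1$. Proposition 3.2 gives $S^2(z)=0$, and then $z=0$. By fullness, $\omega=0$. □

**3.4 Theorem** Let $(A,\Delta)$ be a weak multiplier Hopf algebra. If $\mathcal I$ is right faithful on $B$, or if $\mathcal J$ is left faithful on $C$, then $(A,\Delta)$ is regular. In particular, a multiplier Hopf algebra with a non-zero left or right integral is regular.

**Proof**: The second case follows from the first by passing to $(A^{\rm op},\Delta^{\rm cop})$. So we consider the first case.

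i) *We have $S(\mathcal P)\subseteq A$.* Given $\varphi$ and $m$, take $e$ as in Proposition 3.3. By (3.4),
$$S(P_\varphi(m,a))=(\iota\otimes\varphi(m\,\cdot\,))\big(\Delta(a)(1\otimes e)\big)\in A.$$

ii) *We have $A\mathcal P=A$.* If $e$ is a local unit for the second leg of $(c\otimes 1)\Delta(a)$, then $c\bar\varphi(a)=cP_\varphi(a,e)\in A\mathcal P$. Let $\omega$ vanish on $A\mathcal P$. By (1.3), the element $y=S_B(E_{(1)})\omega(cE_{(2)})$ of $C$ satisfies $\varphi(Ay)=0$ for all $\varphi$. So $y=0$ by Proposition 3.2, and $\omega(c)=\nu_C(y)=0$. Hence $\omega=0$.

From i) and ii) we get $S(A)=S(\mathcal P)S(A)\subseteq A$.

iii) *We have $cA=cS(\mathcal P)$ for all $c\in A$.* Let $\omega$ vanish on $cS(\mathcal P)$. By (3.4) and right faithfulness, $(\omega\otimes\iota)((c\otimes 1)\Delta(a))=0$ for all $a$. By fullness, $\omega$ vanishes on $cA$.

Taking $c=S(h)$, we obtain $S(h)A\subseteq S(h)S(A)\subseteq S(A)$. Hence $A=S(A)A\subseteq S(A)$. So $S$ maps $A$ onto $A$, and it is injective by Proposition 3.2. □

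## 4. One integral is not enough

Let
$$e=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
Let $A$ be the unital algebra generated by the entries of a $2\times2$ matrix $u=(u_{ij})$, subject to the single matrix relation
$$u\,e\,u^t=e.$$
This relation is preserved by $\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$ and by $\varepsilon(u_{ij})=\delta_{ij}$, so $A$ is a bialgebra.

The relation is one half of the presentation of the quantum group of a bilinear form [DV-L]. The idea of keeping only half of such relations is taken from the left quantum group of Rodríguez-Romo and Taft [RR-T]. What we add is the construction of a faithful integral.

With $a_i=u_{i1}$ and $b_i=u_{i2}$, the relations read
$$b_ia_j=e_{ij}-a_ib_j.$$
As rewriting rules they decrease the degree-lexicographic order with $a<b$, and they have no overlaps. By the diamond lemma [Be], the monomials
$$m_{p,q}(\mathbf i)=a_{i_1}\cdots a_{i_p}\,b_{i_{p+1}}\cdots b_{i_{p+q}},\qquad p,q\ge0,\quad\mathbf i\in\{1,2\}^{p+q},$$
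form a basis of $A$. For a word $\mathbf i$ of even length $n$, put
$$\rho(\mathbf i)=\prod_{r=1}^{n/2}e_{i_r,\,i_{n+1-r}}.$$

**4.1 Proposition** Let $\Sigma$ be any set of pairs $(p,q)$ with $p+q$ even. Define $\varphi(m_{p,q}(\mathbf i))=\rho(\mathbf i)$ if $(p,q)\in\Sigma$, and $\varphi(m_{p,q}(\mathbf i))=0$ otherwise. Then $\varphi$ is a left integral.

**Proof**: With $n=p+q$ we have
$$\Delta(m_{p,q}(\mathbf i))=\sum_{\mathbf k}u_{i_1k_1}\cdots u_{i_nk_n}\otimes m_{p,q}(\mathbf k).$$
For even $n$, apply $ueu^t=e$ repeatedly, starting with the two middle factors. This gives
$$\sum_{\mathbf k}u_{i_1k_1}\cdots u_{i_nk_n}\,\rho(\mathbf k)=\rho(\mathbf i)1.$$
So $(\iota\otimes\varphi)\Delta(z)=\varphi(z)1$ for every basis element $z$. □

**4.2 Theorem** The bialgebra $A$ has a left integral that is both left and right faithful. It has no antipode and no non-zero right integral.

**Proof**: i) Let $v(k)$ be the exponent of $2$ in the integer $k\ge1$. It takes every non-negative value infinitely often. Let $\varphi$ be the left integral given by
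$$\Sigma=\{(p,q)\mid p+q=2^k\text{ and }\min(p,q)=v(k)\text{ for some }k\ge1\}.$$

Take a non-zero $z\in A$ that involves only monomials of length at most $n$. Let $m_{p_0,q_0}(\mathbf i_0)$ occur in $z$ with coefficient $\lambda\ne0$. Choose $k$ with $v(k)=p_0$ and $2^{k-1}>n$, and put $N=2^k-p_0-q_0$. Choose a word $\mathbf j$ of length $N$ with $\rho(\mathbf i_0\mathbf j)=1$, and let $w=b_{j_1}\cdots b_{j_N}$. Then
$$m_{p,q}(\mathbf i)\,w=m_{p,q+N}(\mathbf i\mathbf j).$$

Suppose that $p+q\le n$. The length $p+q+N$ then lies between $2^k-n$ and $2^k+n$, and the only power of $2$ in this range is $2^k$. Moreover $q+N>p$. So $(p,q+N)\in\Sigma$ exactly when $(p,q)=(p_0,q_0)$. In that case $\rho(\mathbf i\mathbf j)$ is $1$ for $\mathbf i=\mathbf i_0$ and $0$ otherwise, because $\mathbf i$ lies within the first half of the word.

Hence $\varphi(zw)=\lambda\neq0$, and $\varphi$ is left faithful. For right faithfulness, choose $v(k)=q_0$ and multiply on the left by a word in the $a_j$.

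ii) If there were an antipode, the matrix $u$ would be invertible. Its inverse would be $eu^te$, and so $u^teu=e$. The $(1,1)$-entry of this equation is $a_1a_2+a_2a_1=0$, which contradicts the basis above. So there is no antipode. By Corollary 2.10 there is no non-zero right integral. □

This example and its co-opposite show that neither of the first two conditions in Theorem 2.9 i) can be dropped. Three simpler examples complete the picture.

**4.3 Remarks** i) In the weak case, a non-zero right integral is not enough. The direct sum $A\oplus\mathbb C$ is a weak bialgebra with a faithful left integral and a non-zero right integral. It has no antipode.

ii) The third condition in Theorem 2.9 i) is needed. Consider the bialgebra of the monoid $\langle s,t\mid st=1\rangle$. The coefficient of $1$ is both a left and a right integral. There is no antipode, since $ts\ne1$.

iii) Separability of $E$ does not follow from the other hypotheses. On the algebra $D$ of functions on $\{1,2,3\}^2$, put
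$$\Delta(f)\big((i,j),(k,l)\big)=(1-\delta_{jk})\,f(i,l).$$
This coproduct is full, $E=1-\delta_{jk}$ satisfies the displayed formulas of Assumption 1.1, and summation is a faithful left and right integral. But the range of $T_1$ has dimension at most $27$, whereas $E(D\otimes D)$ has dimension $54$. So $D$ is not a weak Hopf algebra. □

## 5. Conclusions and further remarks

For regular coproducts, Theorem 2.9 and Section 4 settle how much faithfulness the Larson-Sweedler theorem requires. The number of faithfulness conditions drops from four to one. The opposite integrals are still needed, but only to detect the base algebra.

On regularity our answer is partial. Theorem 3.4 shows that the theory of integrals on weak multiplier Hopf algebras gains nothing by allowing non-regular ones. But Section 2 assumes a regular coproduct and Section 3 assumes an antipode. We do not know whether Theorem 2.9 holds when only $T_1$ and $T_2$ are assumed to map into $A\otimes A$. The obstacle is that the element $Y$ in Proposition 2.3 is then no longer known to be a finite sum, so the two integrals cannot be interchanged. We have also not treated the single-sided coproducts of [VD4] and [VD5].

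For the operator algebra setting that motivated [K-VD], one would like to know whether *positivity* of a faithful left integral makes right integrals superfluous. Theorem 4.2 does not decide this. It does show that a proof would have to use more than faithfulness.

## Appendix A. Every separability idempotent is regular

For a non-regular weak multiplier Hopf algebra, [VD-W3] only provides a separability idempotent in the following sense.

**A.1 Definition** ([VD3]) Let $B$ and $C$ be non-degenerate algebras. An idempotent $E\in M(B\otimes C)$ is a *separability idempotent* if the following hold.

- The elements $E(1\otimes y)$ and $(x\otimes 1)E$ lie in $B\otimes C$ for all $x\in B$ and $y\in C$.
- The legs of $E$ are all of $B$ and $C$.
- There are non-degenerate anti-homomorphisms $S_B:B\to M(C)$ and $S_C:C\to M(B)$ satisfying the first two formulas of (1.1).

It is *regular* if $S_B$ and $S_C$ are anti-isomorphisms onto $C$ and $B$. □

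We use Propositions 1.6, 1.10 and 1.11 of [VD3]. They state that
$$S_B(E_{(1)})E_{(2)}y=y,\qquad xE_{(1)}S_C(E_{(2)})=x,\tag{A.1}$$
that $B$ and $C$ have local units, and that the functionals $\nu_B$ and $\nu_C$ exist.

**A.2 Theorem** Every separability idempotent is regular, and $B$ and $C$ are direct sums of full matrix algebras.

**Proof**: All modules are unital, and so they extend to the multiplier algebras. Through $S_B$, a left $C$-module becomes a right $B$-module. Through $S_C$, a right $B$-module becomes a left $C$-module. Since $(C^{\rm op},B^{\rm op},\zeta E)$ satisfies the same axioms, each statement below has a mirror image.

i) Apply $\nu_B\otimes\iota$ to
$$(1\otimes y')E(1\otimes y)=(S_C(y')\otimes 1)E(1\otimes y).$$
This shows that $Cy$ lies in the right leg of $E(1\otimes y)$. So $Cy$ is finite-dimensional, and hence so is every simple left $C$-module.

ii) Let $X$ be a right $B$-module, $M$ a left $C$-module and $k:X\to M$ a linear map. Define
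$$k^E(\xi)=E_{(2)}\,k(\xi E_{(1)}).$$
Because $(1\otimes y)E=(S_C(y)\otimes 1)E$, the map $k^E$ is $C$-linear. If $k$ is a section of a $C$-linear surjection $M\to X$, then so is $k^E$, by (A.1). Hence every such surjection splits.

iii) Let $N$ be a simple left $C$-module. Choose a $B$-linear surjection $h$ from $N$ onto a simple right $B$-module $X$, and a linear section $k$ of $h$. By cyclicity of the trace and (A.1),
$$\operatorname{Tr}(hk^E)=\operatorname{Tr}\big(\xi\mapsto h(E_{(2)}k(\xi))E_{(1)}\big)=\operatorname{Tr}\big(\xi\mapsto h(S_B(E_{(1)})E_{(2)}k(\xi))\big)=\dim X.$$
So $k^E:X\to N$ is non-zero and $C$-linear, and therefore surjective. Comparing dimensions shows that $h$ and $k^E$ are both bijective.

Thus $N$ is simple over $B$, and returning through $S_C$ gives back $N$ up to isomorphism. Together with the mirror image, this shows that $S_B$ and $S_C$ induce mutually inverse bijections between the classes of simple modules.

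iv) By ii) and iii), every surjection onto a simple left $C$-module splits. So finite-dimensional left $C$-modules are semisimple, and by i) so is $C$ itself. Each isotypic component of $C$ is an ideal that acts faithfully and irreducibly on its simple module. Hence
$$C=\bigoplus_N\operatorname{End}(N)\qquad\text{and}\qquad M(C)=\prod_N\operatorname{End}(N),$$
and similarly for $B$.

The $N$-component of $S_B(x)$ is the action of $x$ on the simple $B$-module that corresponds to $N$. By iii), $S_B$ therefore maps each block of $B$ bijectively onto the corresponding block of $C$. So $S_B$ is an anti-isomorphism onto $C$, and the mirror image gives the same for $S_C$. □
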